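\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\DeclareMathOperator{\D}{D}
\newcommand{\E}{\mathbb E}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newtheorem{discr}{Discretization}
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{thm}{Theorem}[section]

\begin{document}
\title{\Large\bf A monotone modified L1 scheme and simulation of the rough Heston model at polylogarithmic cost}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper constructs a simulation scheme for the rough Heston model whose error in total variation decays faster than any power of the number of steps. The L1 scheme for a fractional derivative of order in $(0,1)$ is modified so that it becomes exponentially accurate while all of its weights keep their signs. The transpose of the modified scheme yields a simulation method with positive variance increments. The joint law of the prices at $M$ equally spaced dates is sampled within total variation distance $\varepsilon$ in a number of steps that is polynomial in $M$ and $\ln(1/\varepsilon)$. The result holds for every Hurst index in $(-1/2,1/2)$ and every correlation in $(-1,1)$, with no Feller-type condition.
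\end{abstract}

\section{Introduction}
Let $T,V_0,\nu>0$, $\kappa,\theta\ge0$, $-1<\rho<1$ and $0<\alpha<1$, and put $K(t):=t^{\alpha-1}/\Gamma(\alpha)$. We study the simulation of the log-price $X$ in the model
\begin{equation}\label{eq:model}
\begin{aligned}
U_t&=V_0t+\int_0^tK(t-s)\big(\kappa\theta s-\kappa U_s+\nu Z_s\big)\dd s,\\
X_t&=-\tfrac12U_t+\rho Z_t+\sqrt{1-\rho^2}\,Z^\perp_t,\qquad 0\le t\le T.
\end{aligned}
\end{equation}
Here $U$ is continuous and nondecreasing, and $Z,Z^\perp$ are orthogonal continuous martingales that start at $0$ and have quadratic variation $U$. The Hurst index is $H=\alpha-1/2$. For $H>0$ one has $U_t=\int_0^tV_s\dd s$, where
\[
V_t=V_0+\int_0^tK(t-s)\big(\kappa(\theta-V_s)\dd s+\nu\sqrt{V_s}\dd W_s\big),
\]
and \eqref{eq:model} is the rough Heston model of El Euch and Rosenbaum \cite{ER}. For $H\le0$ it is the hyper-rough model of \cite{JR,AJ21}.

European options in this model can be priced by Fourier inversion. For a payoff that depends on $M$ dates the inversion integral is $M$-dimensional, and one turns to simulation. This is difficult because the variance is not Markovian, the kernel is singular, and the square root is degenerate and not Lipschitz.

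Existing methods are mainly of two kinds. Those of the first kind discretize the Volterra equation directly. Richard et al.\ \cite{RTY} proved the convergence of Euler-type schemes, and Gatheral \cite{Ga} proposed a moment-matching scheme. Abi Jaber and Attal \cite{AJA}, extending \cite{AJ24}, sampled the increments of $U$ from inverse Gaussian laws and proved positivity and weak convergence. Methods of the second kind replace $K$ by a sum of exponentials \cite{AJE}. Bayer and Breneis \cite{BB1} showed that the resulting error for European options decays superpolynomially in the number of exponentials. The approximating diffusion must still be discretized in time, for which the schemes of \cite{Al,BB2} are designed to have order two.

Sharp weak rates are known for rough models with Gaussian volatility. For Euler-type schemes the rate is essentially $\min\{3H+1/2,1\}$; see Gassiat \cite{Gas}, Bonesini et al.\ \cite{BJP}, and Alfonsi and Kebaier \cite{AK}. These results require smooth coefficients and do not cover \eqref{eq:model}.

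To our knowledge, no fully discrete scheme for \eqref{eq:model} has been shown to converge at a high order, or at any rate for general bounded measurable payoffs. We prove the following (Theorem \ref{thm:main}). Given $M$ dates with spacing at least $\delta$, the log-prices at these dates can be sampled jointly, within total variation distance $\varepsilon$, in
\[
N\le C\,\delta^{-1/\alpha}\Big(M\ln\frac{2T}{\delta\varepsilon}\Big)^{\frac1\alpha+\frac6{2-\alpha}}
\]
steps. Each step draws one inverse Gaussian and one normal variable, and $C$ depends only on the model parameters and $T$. By comparison, a scheme of exact weak order $q$ needs about $\varepsilon^{-1/q}$ steps.

The starting point is an idea that Li, Wang and Xie \cite{LWX} used for fractional wave equations; see also Dimitrov \cite{Di}. The order of the L1 scheme is limited by an explicit defect, which can be cancelled by a change of weights small enough to preserve stability. In \cite{LWX} one coefficient is changed, and the positivity of a quadratic form is preserved. Simulation requires every single weight to remain positive. We show that the defect can be cancelled on polynomials of any degree under this constraint, if the change is spread over many weights. The spreading follows the least-squares quadrature rules of Wilson \cite{Wi} and Huybrechs \cite{Hu}, and the geometric grids are those of $hp$ methods. The inverse Gaussian step, and its connection with an implicit discretization of a Riccati equation, come from \cite{AJ24,AJA}.

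Section \ref{sec:pre} collects the facts needed about the fractional Riccati equation. Section \ref{sec:ode} constructs the modified L1 scheme and proves its positivity, stability and convergence. Section \ref{sec:full} turns it into a simulation method and proves the total variation estimate. Section \ref{sec:con} discusses what remains open.

\section{Preliminaries}\label{sec:pre}
Throughout, $C$ and $c$, with or without subscripts, denote positive constants that depend only on $\alpha,T,V_0,\nu,\kappa,\theta,\rho$. For $t>0$ put
\[
k(t):=\frac{t^{-\alpha}}{\Gamma(1-\alpha)},\qquad m(t):=-k'(t),\qquad \mu(t):=V_0k(t)+\kappa\theta .
\]
With $*$ denoting convolution on $(0,\infty)$, we have $k*K=1$. If $v$ is continuous, and is $C^1$ near $t$, its Riemann--Liouville derivative is
\begin{equation}\label{eq:marchaud}
\D^\alpha v(t):=(k*v)'(t)=k(t)v(t)+\int_0^t\big(v(t)-v(s)\big)m(t-s)\dd s .
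\end{equation}
For $\xi\in\mathbb R$ and $z=x+iy\in\mathbb C$ let
\[
F(\xi,z):=-\tfrac12(\xi^2+i\xi)+(i\rho\nu\xi-\kappa)z+\tfrac12\nu^2z^2 .
\]
Then
\begin{align}
\re F(\xi,z)&=-\tfrac12(1-\rho^2)\xi^2-\tfrac12(\rho\xi+\nu y)^2-\kappa x+\tfrac12\nu^2x^2,\label{eq:ReF}\\
\re\big(\bar zF(\xi,z)\big)&=\tfrac12x(\nu^2|z|^2-\xi^2)-\tfrac12\xi y-\kappa|z|^2.\label{eq:RezF}
\end{align}
The next result is due to Abi Jaber \cite{AJ21}. For $\alpha>1/2$ see also \cite[Theorem 7.1]{ALP}, and \cite{ER} for constant $\xi$.

\begin{lem}[\cite{AJ21,ALP}]\label{lem:affine}
Problem \eqref{eq:model} has a weak solution, which is unique in law. For every Lipschitz function $\xi:[0,T]\to\mathbb R$, the equation
\begin{equation}\label{eq:ric}
\psi=K*F(\xi,\psi)
\end{equation}
has a continuous solution on $[0,T]$, and
\begin{equation}\label{eq:affine}
\E\exp\Big(i\int_0^T\xi(T-t)\dd X_t\Big)=\exp\Big(\int_0^T\psi(s)\mu(T-s)\dd s\Big).
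\end{equation}
\end{lem}

Fix dates $0=T_0<T_1<\dots<T_M=T$. Equation \eqref{eq:ric} runs backward in calendar time, so we set
\[
\sigma_l:=T-T_{M-l},\qquad \delta_l:=\sigma_l-\sigma_{l-1},\qquad \delta:=\min_l\delta_l,\qquad Y_l:=X_{T-\sigma_{l-1}}-X_{T-\sigma_l}.
\]
We call $(\sigma_{l-1},\sigma_l]$ the $l$-th \emph{period}. A vector $\xi\in\mathbb R^M$ is identified with the step function that equals $\xi_l$ on the $l$-th period. The left side of \eqref{eq:affine} is then the characteristic function $\Phi(\xi)$ of $Y=(Y_1,\dots,Y_M)$.

\begin{lem}\label{lem:reg}
There is $c_0\in(0,T]$ with the following property. Let $\Xi\ge1$ and $\xi\in\mathbb R^M$ with $|\xi|_\infty\le\Xi$. Then \eqref{eq:ric} has a unique continuous solution on $[0,T]$, and:
\begin{enumerate}
\item[(i)] $\re\psi\le0$ and $|\psi(t)-\psi(s)|\le C\Xi^2|t-s|^\alpha$. For every $t\in(0,T]$, the right side of \eqref{eq:marchaud} with $v=\psi$ equals $F(\xi(t),\psi(t))$.
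\item[(ii)] For $a\in[\sigma_{l-1},\sigma_l)$ let $\Omega_a:=\{z:\re z>a,\ |z-a|<c_0\Xi^{-1/\alpha}\}$. There is an analytic function $\psi_a$ on $\Omega_a$ that agrees with $\psi$ on $\Omega_a\cap(a,\sigma_l]$ and satisfies
\[
|\psi_a(z)-\psi(a)|\le\min\{\Xi,\ C\Xi^2|z-a|^\alpha\}.
\]
\item[(iii)] Formula \eqref{eq:affine} holds.
\end{enumerate}
\end{lem}
\begin{proof}
Uniqueness follows from the weakly singular Gronwall inequality. Let $C_0:=\max\{1/\nu,1/(2k(T))\}$. Suppose that $a\in[\sigma_{l-1},\sigma_l)$ and that $\psi$ exists on $[0,a]$ with $|\psi|\le C_0\Xi$. The function
\[
\chi(z):=\int_0^aK(z-s)F(\xi(s),\psi(s))\dd s
\]
is analytic for $\re z>a$ and continuous for $\re z\ge a$, and $\chi(a)=\psi(a)$. For $x>0$ and $\re u\ge0$ we have $|(x+u)^{\alpha-1}-x^{\alpha-1}|\le\min\{2x^{\alpha-1},|u|x^{\alpha-2}\}$. Hence $|\chi(z)-\psi(a)|\le C\Xi^2|z-a|^\alpha$.

Consider the functions $v$ that are analytic on $\Omega_a$, continuous on its closure, and satisfy $|v-\psi(a)|\le\Xi$. On this set define
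\[
(\mathcal Tv)(z):=\chi(z)+(z-a)^\alpha\int_0^1K(1-s)F\big(\xi_l,v(a+s(z-a))\big)\dd s .
\]
On the disc of radius $(C_0+1)\Xi$, the function $F(\xi_l,\cdot)$ is bounded by $C\Xi^2$ and has Lipschitz constant $C\Xi$. Thus $|\mathcal Tv(z)-\psi(a)|\le C\Xi^2|z-a|^\alpha\le Cc_0^\alpha\Xi$, and $\mathcal T$ has Lipschitz constant $Cc_0^\alpha$ in the maximum norm. For small $c_0$ it is a contraction of the set into itself. Let $\psi_a$ be its fixed point.

On the real axis, $\psi_a$ continues $\psi$ as a solution of \eqref{eq:ric} with $\xi$ frozen at $\xi_l$. It therefore extends $\psi$ to $[0,a']$, where $a':=\min\{a+c_0\Xi^{-1/\alpha}/2,\sigma_l\}$. Convolving the frozen equation with $k$ and differentiating gives the pointwise equation in (i) on $(a,a']$. We start at $a=0$ and proceed inductively, so this equation holds on all of $(0,a']$.

It remains to recover the bound. Suppose that $\re\psi$ first reaches a level $\eta\in(0,2k(T)/\nu^2)$ at some $t\le a'$. Then \eqref{eq:marchaud} and \eqref{eq:ReF} give $k(T)\eta\le\nu^2\eta^2/2$, which is false. Hence $\re\psi\le0$. Next let $z=\psi(t)$ have maximal modulus on $[0,a']$. If $|z|>\Xi/\nu$, then \eqref{eq:marchaud} and \eqref{eq:RezF} give $k(T)|z|^2\le\Xi|z|/2$. Thus $|\psi|\le C_0\Xi$ on $[0,a']$, and finitely many steps reach $T$. The H\"older estimate follows from $|F(\xi,\psi)|\le C\Xi^2$, and the construction of $\psi_a$ now applies at every $a$. This proves (i) and (ii).

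For (iii), take Lipschitz functions $\xi^n$, bounded by $\Xi$, that converge to $\xi$ except at the points $\sigma_l$. Let $\psi^n$ be the solutions given by Lemma \ref{lem:affine}. Until $|\psi^n-\psi|$ first reaches $1$,
\[
|\psi^n-\psi|\le C\Xi\,K*|\psi^n-\psi|+C\Xi\,K*|\xi^n-\xi| .
\]
The last term tends to zero uniformly by H\"older's inequality, so Gronwall's inequality gives $\psi^n\to\psi$ uniformly on $[0,T]$. Since $X$ is a continuous semimartingale, the stochastic integrals converge in probability. We may therefore pass to the limit in \eqref{eq:affine}.
\end{proof}

We write $|A|$ for the length of an interval $A$ and $\nm{\cdot}_A$ for the maximum norm on it. For a real polynomial $q$ of degree less than $n$, the classical Markov and Nikolskii inequalities give
\begin{equation}\label{eq:poly}
|A|^2\nm{q''}_A\le\tfrac43n^4\nm q_A,\qquad |A|\,\nm q_A^2\le n^2\int_Aq^2 .
\end{equation}

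\section{A monotone discretization of a fractional Riccati equation}\label{sec:ode}
The discretization has two parameters: an integer $p\ge2$ and a frequency bound $\Xi\ge1$. Put
\begin{equation}\label{eq:par}
r:=\frac{c_0}4\,\Xi^{-1/\alpha},\qquad Q:=\lceil p/\alpha\rceil,\qquad
J:=\bigg\lceil\Big(\frac{3p^6}{\alpha(1-\alpha)}\Big)^{1/(2-\alpha)}\bigg\rceil .
\end{equation}

\paragraph{The grid.}
Divide the $l$-th period into $\lceil\delta_l/r\rceil$ intervals of equal length $r_l\le r$. Divide the first of these further at the points $\sigma_{l-1}+2^{-j}r_l$, $1\le j\le Q$. The resulting left-open intervals are called \emph{panels}, and the first panel of each period is called \emph{initial}. Divide each panel into $2J$ equal cells. This gives nodes $0=t_0<\dots<t_N=T$ with
\begin{equation}\label{eq:N}
N\le2J\big(M(Q+1)+T/r\big).
\end{equation}
Let $\varphi_j$ be the hat function at $t_j$, and let $\Pi v:=\sum_jv(t_j)\varphi_j$. If $t_n$ lies in the $l$-th period, put $y_n:=t_n-\sigma_{l-1}$.

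\paragraph{The blocks.}
To each $n\ge1$ we attach a family $\mathcal A_n$ of closed subintervals of $[0,t_n]$ with disjoint interiors, called \emph{blocks}.
\begin{enumerate}
\item[(a)] If $t_n$ lies in one of the first two panels of its period, the blocks are the closures of the non-initial panels of the earlier periods.
\item[(b)] Otherwise, the blocks are the closures of all non-initial panels before the one containing $t_n$, except that the last of them is prolonged up to $t_n$.
\end{enumerate}
A non-initial panel is at most twice as long as its predecessor, and is no longer than its distance from the start of its period. Hence a block $A=[a,b]$ in a period starting at $\sigma$ satisfies
\begin{equation}\label{eq:block}
|A|\le2r,\qquad |A|\le3(a-\sigma),\qquad\text{each cell in $A$ has length at most }|A|/J.
\end{equation}
The last block $A$ in case (b) also satisfies
\begin{equation}\label{eq:last}
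y_n\le(4T/r)\,|A|.
\end{equation}
Indeed, if $y_n\le2r_l$ then $y_n\le4|A|$. Otherwise $|A|\ge r_l$ and $y_n\le\lceil\delta_l/r\rceil r_l$.

\paragraph{The weights.}
Let $w$ be either $m$ or $\mu$. For $A\in\mathcal A_n$ define the interpolation defect and the trapezoidal bilinear form by
\[
E_A(v):=\int_A(v-\Pi v)(s)\,w(t_n-s)\dd s,\qquad \langle u,v\rangle_A:=\sum_ju(t_j)v(t_j)\int_A\varphi_j .
\]
Since $A$ contains more than $p$ nodes, there is a unique real polynomial $g_A$ of degree less than $p$, depending also on $n$ and $w$, such that
\begin{equation}\label{eq:g}
\langle g_A,q\rangle_A=E_A(q)\quad\text{for all polynomials $q$ of degree less than $p$.}
\end{equation}
For $0\le j<n$, and also for $j=n$ when $w=\mu$, set
\[
W^0_{n,j}[w]:=\int_0^{t_n}\varphi_j(s)w(t_n-s)\dd s,\qquad
W_{n,j}[w]:=W^0_{n,j}[w]+\sum_{A\in\mathcal A_n}g_A(t_j)\int_A\varphi_j .
\]
Finally, put $d_{n,j}:=W_{n,j}[m]$, $\mu_j:=W_{N,j}[\mu]$, $d_n:=k(t_n)+\sum_{j=0}^{n-1}d_{n,j}$, and
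\begin{equation}\label{eq:DN}
(\D_Nv)_n:=k(t_n)v_n+\sum_{j=0}^{n-1}d_{n,j}(v_n-v_j)=d_nv_n-\sum_{j=0}^{n-1}d_{n,j}v_j .
\end{equation}
With $W^0_{n,j}[m]$ in place of $d_{n,j}$, formula \eqref{eq:DN} is the usual L1 scheme.

\begin{discr}\label{discr:ode}
Given $\xi\in\mathbb R^M$, set $\Psi_0=0$. For $n=1,\dots,N$, take $\Psi_n$ to be the root with $\re\Psi_n\le0$ of
\[
(\D_N\Psi)_n=F(\xi(t_n),\Psi_n).
\]
\end{discr}

\begin{rem}
The construction is motivated as follows. On a grid of unit spacing the L1 formula has the symbol $e^{-z}(e^z-1)^2\widehat b(z)$, where $b_j=j^{1-\alpha}/\Gamma(2-\alpha)$ and
\[
\widehat b(z)=\sum_{j\ge1}b_je^{-jz}=z^{\alpha-2}+\frac{\zeta(\alpha-1)}{\Gamma(2-\alpha)}+O(z).
\]
The constant term is the defect $E_A(s^2/2)$ for $w=m$ and $A=(-\infty,t_n]$. Li, Wang and Xie \cite{LWX}, whose equation has order $1+\alpha$, subtract this constant from $b_1$. This amounts to representing the defect by a second difference on the last three nodes. The weight at lag two can then become negative: for $\alpha=1/2$ it is a positive multiple of $2\sqrt2-1-\sqrt3+\zeta(-1/2)\approx-0.11$. Equation \eqref{eq:g} represents the defect on a wide stencil instead.
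\end{rem}

\subsection{Positivity and stability}
\begin{lem}\label{lem:pos}
Let $w\in\{m,\mu\}$, $A=[a,b]\in\mathcal A_n$ and $w_A:=w(t_n-a)$. Then
\begin{equation}\label{eq:EA}
|E_A(v)|\le\frac{w_A|A|^3}{6p^6}\nm{v''}_A\quad\text{for }v\in C^2(A),\qquad\qquad \nm{g_A}_A\le\frac{w_A}2 .
\end{equation}
Consequently
\begin{equation}\label{eq:pos}
\tfrac12W^0_{n,j}[w]\le W_{n,j}[w]\le\tfrac32W^0_{n,j}[w],
\end{equation}
and all the weights $d_{n,j}$ and $\mu_j$ are positive.
\end{lem}
\begin{proof}
For both choices of $w$, the function $w$ is nonincreasing and $t^{1+\alpha}w(t)$ is nondecreasing. Since $t_n\ge b$, it follows that for $a\le s<b$,
\begin{equation}\label{eq:w}
w_A\le w(t_n-s)\le w_A\Big(\frac{t_n-a}{t_n-s}\Big)^{1+\alpha}\le w_A\Big(\frac{|A|}{b-s}\Big)^{1+\alpha}.
\end{equation}
Put $h:=|A|/J$. By \eqref{eq:block} we have $|v-\Pi v|(s)\le\frac12\nm{v''}_A\,h\min\{h,b-s\}$ on $A$. Therefore
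\[
|E_A(v)|\le\frac12\nm{v''}_Aw_A|A|^{1+\alpha}h\int_0^\infty\frac{\min\{h,x\}}{x^{1+\alpha}}\dd x
=\frac{w_A|A|^3J^{\alpha-2}}{2\alpha(1-\alpha)}\nm{v''}_A ,
\]
and the choice of $J$ gives the first estimate.

Write $g=g_A$. The error bound for the trapezoidal rule, together with \eqref{eq:poly} and $J^2\ge12p^6$, yields
\[
\Big|\langle g,g\rangle_A-\int_Ag^2\Big|\le\frac{|A|h^2}{12}\nm{(g^2)''}_A\le\frac{16p^4}{9J^2}|A|\,\nm g_A^2\le\frac12\int_Ag^2 .
\]
Using \eqref{eq:poly}, \eqref{eq:g} and the first estimate, we obtain
\[
\frac{|A|}{2p^2}\nm g_A^2\le\langle g,g\rangle_A=E_A(g)\le\frac{2w_A|A|}{9p^2}\nm g_A .
\]
Thus $\nm g_A\le4w_A/9$. By the lower bound in \eqref{eq:w},
\[
|g_A(t_j)|\int_A\varphi_j\le\frac12\int_A\varphi_j(s)w(t_n-s)\dd s ,
\]
where both sides vanish if $t_j\notin A$. Summing over the blocks proves \eqref{eq:pos}.
\end{proof}

\begin{lem}\label{lem:root}
Discretization \ref{discr:ode} is well defined for every $\xi\in\mathbb R^M$. With $\lambda_n:=d_n+\kappa$ and
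\[
\vartheta_n:=\sum_{j<n}d_{n,j}\Psi_j-\frac{i\xi(t_n)}2+\frac{i\rho\lambda_n\xi(t_n)}\nu-\frac{(1-\rho^2)\xi(t_n)^2}2 ,
\]
one has $\re\vartheta_n\le0$ and, taking the principal square root,
\begin{equation}\label{eq:root}
\Psi_n=\frac{\lambda_n-\sqrt{\lambda_n^2-2\nu^2\vartheta_n}}{\nu^2}-\frac{i\rho\xi(t_n)}\nu .
\end{equation}
\end{lem}
\begin{proof}
If $\re\Psi_j\le0$ for $j<n$, then $\re\vartheta_n\le0$ by Lemma \ref{lem:pos}. In the variable $z=\Psi_n+i\rho\xi(t_n)/\nu$ the $n$-th equation reads $\lambda_nz-\nu^2z^2/2=\vartheta_n$. Since $(\re\sqrt u)^2\ge\re u$, the square root in \eqref{eq:root} has real part at least $\lambda_n>0$. So \eqref{eq:root} is the only root with nonpositive real part.
\end{proof}

\begin{lem}\label{lem:stab}
Let $\eta\ge0$ and $e_0=0$. Suppose that $\re z_n\le0$ and $|(\D_Ne)_n-z_ne_n|\le\eta\,k(y_n)$ for $1\le n\le N$. Then $|e_n|\le2M\eta$ for all $n$.
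\end{lem}
\begin{proof}
Since $|d_n-z_n|\ge d_n$ and $d_{n,j}\ge0$, we have $(\D_N|e|)_n\le\eta k(y_n)$. Let $\beta_0:=0$, and let $\beta_n:=l$ when $t_n$ lies in the $l$-th period. By \eqref{eq:pos},
\[
(\D_N\beta)_n\ge k(t_n)+\sum_{t_j\le\sigma_{l-1}}d_{n,j}\ge k(t_n)+\frac12\int_0^{\sigma_{l-1}}m(t_n-s)\dd s\ge\frac12k(y_n).
\]
Hence $v:=2\eta\beta-|e|$ satisfies $v_0=0$ and $\D_Nv\ge0$. Induction on $n$ in \eqref{eq:DN} gives $v\ge0$.
\end{proof}

\subsection{Convergence of Discretization \ref{discr:ode}}
In this subsection $|\xi|_\infty\le\Xi$ and $\psi$ solves \eqref{eq:ric}. The half-discs $\Omega_a$ of Lemma \ref{lem:reg} have radius $4r$. Let $G_n$ be the part of $[0,t_n]$ not covered by the blocks in $\mathcal A_n$, and define
\[
R_n[w]:=\int_{G_n}(\psi-\Pi\psi)(s)w(t_n-s)\dd s+\sum_{A\in\mathcal A_n}\big(E_A(\psi)-\langle g_A,\psi\rangle_A\big).
\]
Apply $\D_N$ to the nodal values of $\psi$. Since $\langle g_A,1\rangle_A=E_A(1)=0$, Lemma \ref{lem:reg}(i) and the definition of the weights give
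\begin{align}
(\D_N\psi)_n-F(\xi(t_n),\psi(t_n))&=R_n[m],\label{eq:trunc}\\
\int_0^T\psi(s)\mu(T-s)\dd s-\sum_{j=1}^N\mu_j\psi(t_j)&=R_N[\mu].\label{eq:quad}
\end{align}

\begin{lem}\label{lem:cons}
For $1\le n\le N$,
\[
|R_n[m]|\le C\Xi^2(2/3)^p\,k(y_n),\qquad |R_N[\mu]|\le C\Xi^2(2/3)^p .
\]
\end{lem}
\begin{proof}
We begin with the blocks. Let $A=[a,b]\in\mathcal A_n$ and $a':=a-|A|/3$. By \eqref{eq:block}, $a'$ does not precede the start of the period of $A$, and $\Omega_{a'}$ contains the open disc of radius $5|A|/6$ about the midpoint of $A$. Let $q$ be the Taylor polynomial of degree $p-1$ of $\psi$ at this midpoint. Lemma \ref{lem:reg}(ii) and Cauchy's estimates give
\[
\nm{\psi-q}_A+|A|^2\nm{(\psi-q)''}_A\le C\Xi p^2(3/5)^p\le C\Xi(2/3)^p .
\]
By \eqref{eq:g} and \eqref{eq:EA},
\[
|E_A(\psi)-\langle g_A,\psi\rangle_A|=|E_A(\psi-q)-\langle g_A,\psi-q\rangle_A|\le C\Xi(2/3)^p\,w_A|A| .
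\]
To sum these bounds we use $w_A|A|\le\int_Aw(t_n-s)\dd s$. For $w=\mu$ this gives $\sum_Aw_A|A|\le C$. For $w=m$ in case (a) it gives $\sum_Aw_A|A|\le k(y_n)$. For $w=m$ in case (b), let $L$ be the length of the last block. Then \eqref{eq:last} gives
\[
\sum_Aw_A|A|\le Lm(L)+k(L)\le2k(L)\le Cr^{-\alpha}k(y_n)\le C\Xi\,k(y_n).
\]
Thus the sums over the blocks satisfy the asserted bounds.

Now consider $G_n$. It lies in the first two panels of the periods, and these have length at most $2^{-Q}r$. Since $\alpha Q\ge p$, the H\"older estimate gives
\begin{equation}\label{eq:G}
|\psi-\Pi\psi|\le C\Xi^22^{-p}\quad\text{on }G_n .
\end{equation}
As $\mu$ is integrable, this completes the estimate of $R_N[\mu]$.

For $R_n[m]$ a better bound is needed at points $s\in G_n$ with $t_n-s<y_n/2$. Such points exist only in case (a), where $y_n\le2^{1-Q}r$. Let $\sigma:=t_n-y_n$. For $0<x\le y_n$, apply Cauchy's estimate to $\psi_\sigma$ on the disc of radius $x$ about $\sigma+x$. This gives $|\psi'(\sigma+x)|\le C\Xi^2x^{\alpha-1}$. Since $x^\alpha-\tilde x^\alpha\le x^{\alpha-1}(x-\tilde x)$ for $0\le\tilde x\le x$, a bound of the same form holds for the slope of $\Pi\psi$ on a cell with right endpoint $\sigma+x$. The function $\psi-\Pi\psi$ vanishes at $t_n$, so $|\psi-\Pi\psi|(s)\le C\Xi^2y_n^{\alpha-1}(t_n-s)$ at the points in question. Together with \eqref{eq:G} this shows that, in both cases,
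\[
|\psi-\Pi\psi|(s)\le C\Xi^22^{-p}\min\{1,(t_n-s)/y_n\},\qquad s\in G_n .
\]
Since $\int_0^\infty\min\{1,x/y_n\}m(x)\dd x=k(y_n)/(1-\alpha)$, the lemma follows.
\end{proof}

\begin{thm}\label{thm:ode}
If $|\xi|_\infty\le\Xi$, then
\[
\max_n|\psi(t_n)-\Psi_n|+\Big|\int_0^T\psi(s)\mu(T-s)\dd s-\sum_{n=1}^N\mu_n\Psi_n\Big|\le CM\Xi^2(2/3)^p .
\]
\end{thm}
\begin{proof}
By \eqref{eq:trunc}, the error $e_n:=\psi(t_n)-\Psi_n$ satisfies $(\D_Ne)_n-z_ne_n=R_n[m]$, where
\[
z_n:=i\rho\nu\xi(t_n)-\kappa+\tfrac12\nu^2\big(\psi(t_n)+\Psi_n\big)
\]
has nonpositive real part. Lemmas \ref{lem:stab} and \ref{lem:cons} bound the first term. For the second, combine this bound with \eqref{eq:quad}, Lemma \ref{lem:cons} and $\sum_n\mu_n\le\frac32\int_0^T\mu$.
\end{proof}

\begin{rem}
For the ordinary derivative, a Runge--Kutta or linear multistep method that preserves positivity for all step sizes has order at most one \cite{BC}. Lemma \ref{lem:pos} and Theorem \ref{thm:ode} show that monotonicity imposes no such barrier when $0<\alpha<1$. The room for the corrections comes from the positive density $m$, which disappears as $\alpha\to1$. Accordingly, $J\to\infty$ in that limit.
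\end{rem}

\section{A full discretization of the rough Heston model}\label{sec:full}
For $a,\lambda>0$ let $\mathrm{IG}(a,\lambda)$ denote the law of the first time $s$ at which $\lambda s-\nu B_s=a$, where $B$ is a standard Brownian motion. This is the inverse Gaussian law with mean $a/\lambda$ and variance $a\nu^2/\lambda^3$. It can be sampled exactly from one normal and one uniform variable \cite{MSH}. A variable $\mathcal U$ with this law satisfies
\begin{equation}\label{eq:IG}
\E e^{\vartheta\mathcal U}=\exp\Big(a\,\frac{\lambda-\sqrt{\lambda^2-2\nu^2\vartheta}}{\nu^2}\Big),\qquad \re\vartheta\le\frac{\lambda^2}{2\nu^2}.
\end{equation}

\begin{discr}\label{discr:full}
For $n=N,N-1,\dots,1$, put
\[
a_n:=\mu_n+\sum_{j=n+1}^Nd_{j,n}\,\mathcal U_j .
\]
Given the previous draws, sample $\mathcal U_n$ from $\mathrm{IG}(a_n,\lambda_n)$, where $\lambda_n=d_n+\kappa$, and sample an independent standard normal variable $\mathcal G_n$. Set
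\[
\mathcal Z_n:=\frac{\lambda_n\mathcal U_n-a_n}\nu,\qquad
\mathcal X_n:=-\frac12\mathcal U_n+\rho\mathcal Z_n+\sqrt{(1-\rho^2)\mathcal U_n}\;\mathcal G_n .
\]
The approximation of $X_{T_l}$ is $\widehat X_l:=\sum_{t_n>T-T_l}\mathcal X_n$, $1\le l\le M$.
\end{discr}

The scheme runs forward in calendar time, and $\mathcal U_n,\mathcal Z_n,\mathcal X_n$ play the roles of increments of $U,Z,X$. By Lemma \ref{lem:pos} every $a_n$ is positive, so each step is well defined without truncation. Let $\widehat Y_l$ be the sum of the $\mathcal X_n$ with $t_n$ in the $l$-th period, and let $\widehat\Phi$ be the characteristic function of $\widehat Y=(\widehat Y_1,\dots,\widehat Y_M)$.

\begin{lem}\label{lem:dual}
For every $\xi\in\mathbb R^M$ we have $\widehat\Phi(\xi)=\exp\big(\sum_{n=1}^N\mu_n\Psi_n\big)$. Moreover, $\E|\widehat Y_l|\le C$ for each $l$.
\end{lem}
\begin{proof}
Let $\E_n$ be the conditional expectation given the draws with index greater than $n$. Integrating out $\mathcal G_n$, and then using \eqref{eq:IG} and \eqref{eq:root}, we find
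\begin{equation}\label{eq:step}
\E_n\exp\Big(i\xi(t_n)\mathcal X_n+\mathcal U_n\sum_{j<n}d_{n,j}\Psi_j\Big)
=e^{-i\rho\xi(t_n)a_n/\nu}\,\E_ne^{\vartheta_n\mathcal U_n}=e^{a_n\Psi_n}.
\end{equation}
We claim that, for $0\le n\le N$,
\[
\E_n\exp\Big(i\sum_{j=1}^n\xi(t_j)\mathcal X_j\Big)=\exp\bigg(\sum_{j=1}^n\Psi_j\Big(\mu_j+\sum_{j'>n}d_{j',j}\,\mathcal U_{j'}\Big)\bigg).
\]
This is trivial for $n=0$. To pass from $n-1$ to $n$, multiply by $e^{i\xi(t_n)\mathcal X_n}$, apply $\E_n$ and use \eqref{eq:step}. The case $n=N$ is the first assertion.

Next, $\lambda_n\E\mathcal U_n=\mu_n+\sum_{j>n}d_{j,n}\E\mathcal U_j$. Sum over $n$ and use $\lambda_j-\sum_{1\le n<j}d_{j,n}\ge k(T)$. This gives $k(T)\sum_n\E\mathcal U_n\le\sum_n\mu_n\le C$. The variables $\mathcal X_n+\mathcal U_n/2$ are martingale differences with second moments $\E\mathcal U_n$. Hence $\E|\widehat Y_l|\le\frac12\sum_n\E\mathcal U_n+(\sum_n\E\mathcal U_n)^{1/2}\le C$.
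\end{proof}

The exponential function is $1$-Lipschitz on the left half-plane. Lemma \ref{lem:reg}(iii), Theorem \ref{thm:ode} and Lemma \ref{lem:dual} therefore imply
\begin{equation}\label{eq:low}
|\Phi(\xi)-\widehat\Phi(\xi)|\le CM\Xi^2(2/3)^p,\qquad |\xi|_\infty\le\Xi .
\end{equation}
The remaining frequencies are controlled by a comparison argument, which again rests on the signs of the weights.

\begin{lem}\label{lem:decay}
For all $\xi\in\mathbb R^M$, uniformly in $p$ and $\Xi$,
\[
|\Phi(\xi)|+|\widehat\Phi(\xi)|\le Ce^{-c_1\delta|\xi|_\infty}.
\]
\end{lem}
\begin{proof}
Choose $l$ with $|\xi_l|=|\xi|_\infty$, and put $x_n:=-\re\Psi_n\ge0$. For $t_n$ in the $l$-th period, \eqref{eq:ReF} gives
\[
(\D_Nx)_n+\kappa x_n+\tfrac12\nu^2x_n^2\ge\tfrac12(1-\rho^2)\xi_l^2 .
\]
Define
\[
v(s):=S\,\frac{(s-\sigma_{l-1})_+}{\delta_l},\qquad
S:=\Big(\frac{\sqrt{1-\rho^2}\,|\xi_l|}\nu-\frac{2\delta_l^{-\alpha}+\kappa}{\nu^2}\Big)_+ ,
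\]
and write $v_n=v(t_n)$. We have $\Pi v=v$, and $v$ is linear on every block, so $\langle g_A,v\rangle_A=E_A(v)=0$. Thus $\D_N$ is exact on $v$. For $t_n$ in the $l$-th period it follows that
\[
(\D_Nv)_n=\frac{S\,y_n^{1-\alpha}}{\delta_l\Gamma(2-\alpha)}\le2S\delta_l^{-\alpha},
\]
and hence
\[
(\D_Nv)_n+\kappa v_n+\tfrac12\nu^2v_n^2\le(2\delta_l^{-\alpha}+\kappa)S+\tfrac12\nu^2S^2\le\tfrac12(1-\rho^2)\xi_l^2 .
\]
At the nodes before this period, $x_j\ge0=v_j$. The weights $d_{n,j}$ are positive, and $x\mapsto\lambda_nx+\nu^2x^2/2$ is increasing on $[0,\infty)$. Induction on $n$ therefore gives $x_n\ge v_n$ throughout the period. By \eqref{eq:pos} we have $\mu_n\ge\frac12\mu(T)\int_0^T\varphi_n$, so
\[
-\ln|\widehat\Phi(\xi)|=\sum_n\mu_nx_n\ge\frac{\mu(T)}2\int_{\sigma_{l-1}}^{\sigma_l}v=\frac{\mu(T)}4S\delta_l\ge c_1\delta_l|\xi_l|-C .
\]
This proves the bound for $\widehat\Phi$. For $\Phi$, fix $\Xi\ge\max\{1,|\xi|_\infty\}$ and let $p\to\infty$ in \eqref{eq:low}.
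\end{proof}

\begin{thm}\label{thm:main}
There are constants $C_1,C_2,C_3$, depending only on $\alpha,T,V_0,\nu,\kappa,\theta,\rho$, with the following property. Let $0=T_0<\dots<T_M=T$ be any dates, let $\delta$ be their minimal spacing, and let $0<\varepsilon\le1/2$. Put
\[
\Lambda:=M\ln\frac{2T}{\delta\varepsilon},\qquad \Xi:=C_1\Lambda/\delta,\qquad p:=\lceil C_2\Lambda\rceil .
\]
Then Discretization \ref{discr:full} satisfies
\begin{equation}\label{eq:TV}
\Big|\mathbb P\big((X_{T_1},\dots,X_{T_M})\in B\big)-\mathbb P\big((\widehat X_1,\dots,\widehat X_M)\in B\big)\Big|\le\varepsilon
\end{equation}
for every Borel set $B\subset\mathbb R^M$, and its number of steps satisfies
\begin{equation}\label{eq:cost}
N\le C_3\,\delta^{-1/\alpha}\Lambda^\gamma,\qquad \gamma:=\frac1\alpha+\frac6{2-\alpha}.
\end{equation}
\end{thm}
\begin{proof}
The two vectors in \eqref{eq:TV} are the images of $Y$ and $\widehat Y$ under the same linear map. It suffices to bound the total variation distance $\Delta$ between the laws of $Y$ and $\widehat Y$. By Lemma \ref{lem:decay} these laws have bounded densities $f$ and $\widehat f$. For any $R>0$,
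\[
\Delta=\int_{\mathbb R^M}(\widehat f-f)_+\le\mathbb P(|\widehat Y|_\infty>R)+(2R)^M\sup|f-\widehat f| .
\]
By Lemma \ref{lem:dual} and Markov's inequality, the choice $R=CM/\varepsilon$ makes the first term at most $\varepsilon/2$. Fourier inversion gives $\sup|f-\widehat f|\le(2\pi)^{-M}\int|\Phi-\widehat\Phi|$. Since $|\xi|_\infty\ge|\xi|_1/M$,
\[
\int_{|\xi|_\infty>\Xi}e^{-c_1\delta|\xi|_\infty}\dd\xi\le e^{-c_1\delta\Xi/2}\Big(\frac{4M}{c_1\delta}\Big)^M .
\]
We use \eqref{eq:low} for $|\xi|_\infty\le\Xi$ and Lemma \ref{lem:decay} elsewhere, and obtain $\Delta\le\varepsilon/2+\mathbb I_1+\mathbb I_2$ with
\[
\mathbb I_1:=C\Big(\frac{4MR}{c_1\delta}\Big)^Me^{-c_1\delta\Xi/2},\qquad
\mathbb I_2:=C(R\,\Xi)^MM\Xi^2(2/3)^p .
\]

Let $\Theta:=2T/(\delta\varepsilon)\ge4$. Then $\Theta^M=e^\Lambda$, $\Lambda>1$ and $e^{-2\Lambda}\le\varepsilon/4$. Since $M\le T/\delta$, each of $M$, $R$, $1/\delta$ and $\Lambda$ is at most $\Theta^C$. Hence $\mathbb I_1\le\exp(C\Lambda-c_1C_1\Lambda/2)$, and we fix $C_1\ge T$ so large that $\mathbb I_1\le e^{-2\Lambda}$. Then $1\le\Xi\le\Theta^C$, so $\mathbb I_2\le e^{C\Lambda}(2/3)^p$. We fix $C_2\ge2$ so large that $\mathbb I_2\le e^{-2\Lambda}$. This proves \eqref{eq:TV}.

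Finally, \eqref{eq:par} and \eqref{eq:N} give
\[
N\le C\Lambda^{6/(2-\alpha)}\big(M\Lambda+(\Lambda/\delta)^{1/\alpha}\big).
\]
Since $M\Lambda\le T\Lambda/\delta\le(T\Lambda/\delta)^{1/\alpha}$, estimate \eqref{eq:cost} follows.
\end{proof}

\begin{rem}
For fixed dates, the theorem gives a total variation error of at most $C'\exp(-c'N^{1/\gamma})$, where $C',c'>0$ depend also on the dates. The weights are computed once, in a number of operations polynomial in $N$, from elementary integrals and the $p\times p$ systems \eqref{eq:g}. Each path then costs $O(N^2)$ arithmetic operations. Thus the expectation of any bounded measurable function of the $M$ prices can be estimated with root mean square error $O(\varepsilon)$ at a sampling cost of $O(\varepsilon^{-2}\delta^{-2/\alpha}\Lambda^{2\gamma})$. Examples include digital options and discretely monitored barrier and Asian puts.
\end{rem}

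\begin{rem}
Taking $\vartheta=\rho\lambda_n/\nu-\rho^2/2$ in \eqref{eq:IG} shows that $\E_ne^{\mathcal X_n}=1$ whenever $\lambda_n\ge\rho\nu$. By \eqref{eq:pos}, $d_n\ge k(t_n-t_{n-1})/2\ge k(r)/2$. So the simulated price is an exact martingale if $k(r)\ge2\rho\nu$, and in particular whenever $\rho\le0$. For $H>0$ the price $e^X$ is also a martingale \cite[Theorem 7.1]{ALP}. Put--call parity then carries the error bound over to European and discretely monitored arithmetic Asian calls.
\end{rem}

\section{Conclusion}\label{sec:con}
Cancelling the defect of the L1 scheme on wide stencils gives a discretization of the fractional derivative that is both monotone and exponentially accurate. Its transpose simulates the rough and hyper-rough Heston models within total variation distance $\varepsilon$, at a cost per path that is polynomial in $1/\delta$ and $\ln(1/\varepsilon)$.

This is a complexity result in exact arithmetic, and no numerical experiments are reported. The value of $J$ in \eqref{eq:par} is a large sufficient one, and we do not claim that $\gamma$ is optimal. Finding the narrowest stencils that keep the weights positive is the main question for practical use. Two further cases are left open: the total variation estimate for $|\rho|=1$, where the proof of Lemma \ref{lem:decay} gives no decay, and the corresponding estimate for the joint law of the price and the integrated variance.

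\end{document}
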